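\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the Prellberg--Stanton nonnegativity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Prellberg and Stanton conjectured in 2003 that the series
$(1-q)\qbinom nm/(q^n;q)_m$ has no negative coefficient for $0<m<n$,
unless $n$ is even and $m\in\{2,n-2\}$. Ai, Mu and Zhu recently proved this
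in a stronger form, with denominator $(1-q^n)(1-q^{n+1})$, and Prellberg
proved a polynomial version. Both proofs compare a M\"obius correction with
spaces of semi-invariants. We give a short proof of the stronger form by
linear algebra. Its main ingredient is that the cyclic shift acts on an
exterior power as a normal operator. The argument does not use the
unimodality of Gaussian polynomials or the factorization of $\gcd(n,m)$.
\end{abstract}

\tableofcontents

\section{Introduction}

We work with formal power series in $q$ and use the abbreviations
\[
 (a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1}),\qquad
 \qbinom nm=\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}}.
\]
The coefficient of $q^k$ in a series $P(q)$ is denoted by $[q^k]P(q)$, and
is zero when $k<0$. The notation $P(q)\ge_q0$ means that no coefficient of
$P(q)$ is negative.

A counting sequence is nondecreasing exactly when $1-q$ times its
generating function has nonnegative coefficients. Friedman, Joichi and
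Stanton \cite{FJS} studied this property for partitions with parts in a
given set, and were led to the following statement.

\begin{conj}[\cite{FJS}]\label{conj:FJS}
For every odd $n\ge3$, one has $q+\frac{1-q}{(q^n;q)_n}\ge_q0$.
\end{conj}

Andrews \cite{Andrews} settled the case of prime $n$, and Prellberg and
Stanton \cite{PS} the general case. A second expansion of the same series
suggested to them a refinement.

\begin{conj}[\cite{PS}]\label{conj:PS}
For $0<m<n$, one has $\qbinom nm\frac{1-q}{(q^n;q)_m}\ge_q0$, unless $n$ is
even and $m\in\{2,n-2\}$.
\end{conj}

When $\gcd(n,m)=1$, this follows from the positivity of the rational
$q$-Catalan polynomials \cite{Andrews,Haiman}. Two proofs of the full
conjecture appeared in October 2026, by Ai, Mu and Zhu \cite{AMZ} and by
Prellberg \cite{Prellberg}. Each constructs a M\"obius correction over the
divisors of $\gcd(n,m)$, proves that it is nonnegative, bounds it by
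explicit families of semi-invariants of binary forms, and then controls its
reflection. The first also uses the KOH identity when $m=6$. The second goes
on to prove a conjecture of Reiner, Stanton and White, which is not
considered here.

Our purpose is a simpler proof of the following two theorems. The range
$3\le m\le n-3$ of the first is the main theorem of \cite{AMZ}; the boundary
values of $m$ are covered by the same argument.

\begin{thm}\label{thm:strong}
Let $0<m<n$, and assume that $m\notin\{2,n-2\}$ if $n$ is even. Then
\[
 G_{n,m}(q):=\qbinom nm\frac{1-q}{(1-q^n)(1-q^{n+1})}\ge_q0.
\]
In particular, this holds whenever $3\le m\le n-3$.
\end{thm}

\begin{thm}\label{thm:main}
Under the same assumptions,
\[
 F_{n,m}(q):=\qbinom nm\frac{1-q}{(q^n;q)_m}\ge_q0.
\]
\end{thm}

The obstruction is that
\begin{equation}\label{eq:K}
 (1-q^{n+1})G_{n,m}(q)=\frac{1-q}{1-q^n}\qbinom nm
\end{equation}
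has negative coefficients when $\gcd(n,m)>1$. We write the coefficient of
$q^k$ in \eqref{eq:K} as $w_k-z_{k-1}$, where $w_k$ and $z_{k-1}$ are the
dimensions of the cokernel and the kernel of a linear map. This map is a
restriction of the derivation $\cC$ that the cyclic shift induces on
$\bigwedge^m\C^n$. Since $\cC$ is normal, its kernel is orthogonal to its
image. This leads to
\begin{equation}\label{eq:key}
 w_k\ge z_{k+n}\qquad(k\in\Z),
\end{equation}
and then division of \eqref{eq:K} by $1-q^{n+1}$ telescopes.

The operator $\cC$ is well known. With quantum parameter $(-1)^{m-1}$, it is
multiplication by the divisor class in the quantum cohomology of the
Grassmannian; see \cite{Bertram,KS,Postnikov}, and \cite{Cotti} for the
relation of its spectrum to sums of roots of unity. The use of raising and
lowering operators to compare Gaussian coefficients goes back to Sylvester,
and our commutator calculations are modelled on those of Proctor
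\cite{Proctor}; see also \cite{Stanley1980}. Splitting a nonnegative series
off $G_{n,m}(q)$ before dividing by $1-q^{n+1}$ is a step in both \cite{AMZ}
and \cite{Prellberg}. Here the dimensions $z_k$ take the place of their
M\"obius correction. No result from these papers is needed below.

Section~\ref{sec:shift} establishes three facts about the kernel of $\cC$.
Section~\ref{sec:reduction} reduces the positivity of $G_{n,m}(q)$ to
\eqref{eq:key}, and Section~\ref{sec:inequality} proves that inequality.
The two theorems are deduced in Section~\ref{sec:completion}.

\section{Gaussian polynomials and the cyclic shift}\label{sec:shift}

Fix integers $0<m<n$ and put $c=m(n-m)/2$. Let $e_0,\ldots,e_{n-1}$ be the
standard basis of $\C^n$, and let $V=\bigwedge^m\C^n$. Give $V$ the
Hermitian inner product for which the vectors
\[
 e_S=e_{s_1}\wedge\cdots\wedge e_{s_m},\qquad
 S=\{s_1<\cdots<s_m\}\subseteq\{0,\ldots,n-1\},
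\]
are orthonormal. The \emph{support} of $x=\sum_Sx_Se_S$ consists of the sets
$S$ with $x_S\ne0$. Put
\[
 \wt(S)=\sum_{s\in S}s-\binom m2,\qquad
 V_k=\operatorname{span}\{e_S:\wt(S)=k\}\quad(k\in\Z).
\]
The numbers $s_i-(i-1)$ are the parts of a partition of $\wt(S)$ in an
$m\times(n-m)$ rectangle, and every partition in the rectangle arises once.
Hence \cite[Proposition~1.7.3]{StanleyEC1}
\begin{equation}\label{eq:gauss}
 \sum_k(\dim V_k)\,q^k=\qbinom nm.
\end{equation}

An $n\times n$ matrix $X$ induces on $V$ the derivation
\[
 v_1\wedge\cdots\wedge v_m\longmapsto
 \sum_{i=1}^m v_1\wedge\cdots\wedge Xv_i\wedge\cdots\wedge v_m.
\]
This assignment is linear and respects commutators and adjoints. Let
$\cE_{ij}$ be induced by the matrix unit $E_{ij}$, which sends $e_j$ to
$e_i$. Then $\cE_{ij}V_k\subseteq V_{k+i-j}$, and $\cE_{ii}$ is the
orthogonal projection onto the span of the $e_S$ with $i\in S$. Define
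\[
 \cU=\sum_{i=0}^{n-2}\cE_{i+1,i},\qquad
 \cC=\cU+\cE_{0,n-1},\qquad Z=\ker\cC.
\]
Thus $\cC$ is induced by the cyclic shift $C:e_i\mapsto e_{i+1}$, with
indices modulo $n$, and
\begin{equation}\label{eq:degree}
 \cC V_k\subseteq V_{k+1}\oplus V_{k+1-n}.
\end{equation}
The following relations hold for the underlying matrices, and therefore
on $V$:
\begin{align}
 [\cC,\cC^*]&=0,\label{eq:normal}\\
 [\cC,\cE_{i,i+1}]&=\cE_{i+1,i+1}-\cE_{ii}\qquad(0\le i\le n-2),
   \label{eq:step}\\
 [\cU,\cU^*]&=\cE_{n-1,n-1}-\cE_{00}.\label{eq:ends}
\end{align}
By \eqref{eq:normal}, $\|\cC x\|=\|\cC^*x\|$ for all $x\in V$. Consequently
\begin{equation}\label{eq:kernels}
 Z=\ker\cC=\ker\cC^*.
\end{equation}

\subsection{The mean weight of a kernel vector}

We first show that every nonzero vector of $Z$ has mean weight $c$.

\begin{lem}\label{lem:mean}
For $x\in Z$, we have
\begin{itemize}
\item[\rm(i)] $\sum_{S\ni i}|x_S|^2=\frac mn\|x\|^2$ for $0\le i\le n-1$;
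\item[\rm(ii)] $\sum_S(\wt(S)-c)\,|x_S|^2=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\cC x=\cC^*x=0$, we have $\langle[\cC,\mathcal X]x,x\rangle=0$ for
every operator $\mathcal X$ on $V$. By \eqref{eq:step}, the $n$ numbers
$\langle\cE_{ii}x,x\rangle=\sum_{S\ni i}|x_S|^2$ are therefore equal. Their
sum is $m\|x\|^2$, which gives (i). Multiplying (i) by $i$ and summing, we
get
\[
 \sum_S\wt(S)|x_S|^2
 =\left(\frac mn\binom n2-\binom m2\right)\|x\|^2=c\,\|x\|^2.\qedhere
\]
\end{proof}

\subsection{Homogeneous kernel vectors}

Let $T_{n,m}=\ker\cU\cap\ker\cU^*$. Suppose that $x\in Z\cap V_k$. The two
summands of $\cC x=\cU x+\cE_{0,n-1}x$ have different weights, so
$\cU x=0$. In the same way, $\cC^*x=0$ gives $\cU^*x=0$. Thus
\begin{equation}\label{eq:homogeneous}
 Z\cap V_k\subseteq T_{n,m}\qquad(k\in\Z).
\end{equation}

\begin{lem}\label{lem:small}
We have $\dim T_{n,m}\le1$, and $T_{n,m}=0$ when $m$ is odd.
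\end{lem}

\begin{proof}
Let $x\in T_{n,m}$. By \eqref{eq:ends}, each set in the support of $x$
contains both of $0,n-1$ or neither. Hence $\cE_{0,n-1}x=0$, so $x\in Z$.
Moreover,
\[
 x=e_0\wedge y\wedge e_{n-1}+y',
\]
where $y$ and $y'$ involve only $e_1,\ldots,e_{n-2}$, and $y=0$ if $m=1$.
If $y=0$, then Lemma~\ref{lem:mean}(i) with $i=0$ forces $x=0$. So the
linear map $x\mapsto y$ is injective. This settles $m=1$, and also $m=2$,
where $y$ is a scalar.

Now let $m\ge3$, and put $\cU_0=\sum_{i=1}^{n-3}\cE_{i+1,i}$. The terms of
$\cU x$ and of $\cU^*x$ that involve both $e_0$ and $e_{n-1}$ add up to
\[
 e_0\wedge\cU_0y\wedge e_{n-1}\qquad\text{and}\qquad
 e_0\wedge\cU_0^*y\wedge e_{n-1},
\]
respectively. Therefore $\cU_0y=\cU_0^*y=0$. After renumbering the basis,
this says that $y\in T_{n-2,m-2}$. So
$\dim T_{n,m}\le\dim T_{n-2,m-2}$, and induction on $m$ finishes the proof.
\end{proof}

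\subsection{An explicit kernel vector}

One more vector is needed when $m$ and $n$ are both even.

\begin{lem}\label{lem:vector}
If $m$ and $n$ are even, then some $v\in Z$ has a nonzero component in $V_k$
for every even $k$ with $0\le k\le c$.
\end{lem}

\begin{proof}
Write $m=2r$, let $\xi$ be a primitive $n$th root of unity, and set
\[
 f_j=\sum_{s\text{ even}}\xi^{js}e_s,\qquad
 g_j=\sum_{s\text{ odd}}\xi^{js}e_s,\qquad
 v=f_0\wedge\cdots\wedge f_{r-1}\wedge g_0\wedge\cdots\wedge g_{r-1}.
\]
Since $Cf_j=\xi^{-j}g_j$ and $Cg_j=\xi^{-j}f_j$, every term of $\cC v$ has a
repeated factor. Thus $v\in Z$.

If $S$ has $r$ even and $r$ odd elements, then $v_S$ is, up to sign, a
product of two Vandermonde determinants in the distinct numbers $\xi^s$,
$s\in S$. So $v_S\ne0$. Take
\[
 S=\{1,3,\ldots,m-1\}\cup\{2t:t\in J\},
\]
where $J$ is an $r$-subset of $\{0,\ldots,n/2-1\}$. Then
$\wt(S)=2\bigl(\sum_{t\in J}t-\binom r2\bigr)$, which takes every even value
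from $0$ to $2r(n/2-r)=c$.
\end{proof}

\section{Reduction to a dimension inequality}\label{sec:reduction}

For $k\in\Z$, let
\[
 A_k=V_k\oplus V_{k-n}\oplus V_{k-2n}\oplus\cdots,
\]
so that $A_k=0$ for $k<0$. By \eqref{eq:degree}, $\cC$ maps $A_{k-1}$ into
$A_k$. Define
\[
 z_k=\dim(Z\cap A_k),\qquad w_k=\dim A_k-\dim\cC A_{k-1}.
\]

\begin{prop}\label{prop:reduction}
If $w_k\ge z_{k+n}$ for all $k\in\Z$, then $[q^k]G_{n,m}(q)\ge z_{k+n}$ for
all $k\in\Z$. In particular, $G_{n,m}(q)\ge_q0$.
\end{prop}

\begin{proof}
Write $G_k=[q^k]G_{n,m}(q)$. By \eqref{eq:gauss}, the generating function of
$\dim A_k$ is $\qbinom nm/(1-q^n)$. Hence \eqref{eq:K} and the rank--nullity
theorem give
\[
 G_k-G_{k-n-1}=\dim A_k-\dim A_{k-1}=w_k-z_{k-1}\ge z_{k+n}-z_{k-1}.
\]
In terms of $d_k=G_k-z_{k+n}$, this reads
\begin{equation}\label{eq:telescope}
 d_k\ge d_{k-n-1}\qquad(k\in\Z).
\end{equation}
Since $d_k=0$ for $k<-n$, every $d_k$ is nonnegative.
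\end{proof}

\section{Proof of the dimension inequality}\label{sec:inequality}

We now verify the hypothesis of Proposition~\ref{prop:reduction}.

\begin{prop}\label{prop:inequality}
Suppose that $m$ is odd, or that $m$ and $n-m$ are both even and at least
$4$. Then $w_k\ge z_{k+n}$ for all $k\in\Z$.
\end{prop}

\begin{proof}
Let $\pi_k$ be the orthogonal projection of $V$ onto $A_k$. For $x\in Z$ and
$u\in A_{k-1}$, we have $\cC u\in A_k$, so \eqref{eq:kernels} gives
\[
 \langle\pi_kx,\cC u\rangle=\langle x,\cC u\rangle
 =\langle\cC^*x,u\rangle=0.
\]
Thus $\pi_k(Z)$ and $\cC A_{k-1}$ are orthogonal subspaces of $A_k$, and
\begin{equation}\label{eq:projection}
 w_k\ge\dim\pi_k(Z).
\end{equation}

\textbf{Case 1}: $Z\cap V_{k+n}=0$. Since $A_{k+n}=V_{k+n}\oplus A_k$, the
map $\pi_k$ is injective on $Z\cap A_{k+n}$. So \eqref{eq:projection} gives
$w_k\ge z_{k+n}$.

\textbf{Case 2}: $Z\cap V_{k+n}\ne0$. Lemma~\ref{lem:mean}(ii) forces
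$k+n=c$. For $x\in Z\cap A_c$, no term of the sum in
Lemma~\ref{lem:mean}(ii) is positive, so all terms vanish and $x\in V_c$.
By \eqref{eq:homogeneous},
\[
 0\ne Z\cap A_c=Z\cap V_c\subseteq T_{n,m}.
\]
Lemma~\ref{lem:small} now shows that $z_{k+n}=1$ and that $m$ is even. By
hypothesis, $m$ and $n-m$ are then both even and at least $4$. Hence $c$ and
$n$ are even, and
\[
 k=c-n=\frac{(m-2)(n-m-2)-4}{2}
\]
is an even integer between $0$ and $c$. The vector $v$ of
Lemma~\ref{lem:vector} has $\pi_kv\ne0$, so \eqref{eq:projection} gives
$w_k\ge1=z_{k+n}$.
\end{proof}

\section{Proof of main results}\label{sec:completion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}}]
Neither $G_{n,m}(q)$ nor the hypothesis changes when $m$ is replaced by
$n-m$. So if one of $m$ and $n-m$ is odd, we may assume that $m$ is odd.
Otherwise both are even, hence so is $n$, and neither of them equals $2$ by
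hypothesis. In both situations Proposition~\ref{prop:inequality} applies,
and Proposition~\ref{prop:reduction} gives $G_{n,m}(q)\ge_q0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We have $F_{n,1}(q)=1$. For $m\ge2$,
\begin{equation}\label{eq:FG}
 F_{n,m}(q)=G_{n,m}(q)\prod_{j=n+2}^{n+m-1}\frac1{1-q^j},
\end{equation}
and every factor on the right has nonnegative coefficients.
\end{proof}

\begin{rem}
Prellberg's polynomial version \cite[Theorem~1]{Prellberg} asserts that
\[
 (1-q^{m(n+1)})\,G_{n,m}(q)\ge_q0
\]
for the same pairs $(n,m)$. This also follows from our argument. The
invertible map
$v_1\wedge\cdots\wedge v_m\mapsto Cv_1\wedge\cdots\wedge Cv_m$ commutes with
$\cC$ and sends $V_j$ into $V_{j+m}\oplus V_{j+m-n}$. So it embeds
$Z\cap A_j$ in $Z\cap A_{j+m}$, and $z_j\le z_{j+m}$. Let $m'$ denote $m$ or
$n-m$, whichever was used in the proof of Theorem~\ref{thm:strong}. Applying
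the same reasoning to $C^{-1}$ gives $z_j\le z_{j+n-m}$, so the numbers $z_j$
formed from $m'$ satisfy $z_j\le z_{j+m}$ in either case. Iterating
\eqref{eq:telescope} $m$ times now yields
\[
 G_k-G_{k-m(n+1)}\ge z_{k+n}-z_{k+n-m(n+1)}\ge0.
\]
\end{rem}

\begin{rem}
Neither theorem extends to the excluded pairs. For even $n\ge4$,
\[
 G_{n,2}(q)=G_{n,n-2}(q)=\frac{1-q^{n-1}}{(1-q^2)(1-q^{n+1})}
\]
has coefficient $-1$ at $q^{n-1}$, and by \eqref{eq:FG} so do $F_{n,2}(q)$
and $F_{n,n-2}(q)$. For these pairs $c-n=-2$, so the last step of
Proposition~\ref{prop:inequality} is unavailable.
\end{rem}

\end{document}
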